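\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\spe}{sp}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\Et}{\mathbf{\acute{E}t}}
\newcommand{\stacks}[1]{\cite[Tag~#1]{Stacks}}

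\title{A short proof of specialization for the pro-\'etale fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger, Lara, and Youcis proved that a geometric covering of the special fiber of a formal scheme $\mf{X}$ induces a de Jong covering space of its rigid generic fiber, and so obtained a homomorphism
\[
  \pi_1^\dJ(\mf{X}_\eta)\to\pi_1^\proet(\mf{X}_k).
\]
We give a short proof of their theorem, in the same generality, without blowups, tubes, or induction. It rests on the fact that the stalks of the sheaf $\cO^+$ modulo topologically nilpotent elements are valuation rings, and hence normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean field, $\cO_K$ its valuation ring, $k$ its residue field, and $\varpi$ a pseudo-uniformizer. Let $\mf{X}$ be a formal scheme locally of finite type over $\cO_K$. An \'etale scheme $Y$ over the special fiber $\mf{X}_k$ lifts uniquely to an \'etale formal scheme $\mf{Y}$ over $\mf{X}$. Passing to rigid generic fibers gives a functor
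\[
  u\colon \Et_{\mf{X}_k}\to\Et_{\mf{X}_\eta},\qquad u(Y)=\mf{Y}_\eta ,
\]
whose restriction to finite \'etale coverings underlies Grothendieck's specialization map \cite[Exp.~X]{SGA1}.

Both fibers also have a Galois theory which allows coverings of infinite degree. For schemes, Bhatt and Scholze \cite[\S7]{BS} build the group $\pi_1^\proet$ from \emph{geometric coverings}, the \'etale maps satisfying the valuative criterion of properness. For rigid spaces, de Jong \cite{dJ} builds a group $\pi_1^\dJ$ from the maps which become disjoint unions of finite \'etale coverings on each member of an overconvergent open cover. These maps are called \emph{de Jong covering spaces}. The purpose of this note is to give a simpler proof of the following theorem of Achinger, Lara, and Youcis \cite[Theorems~1.2 and~3.6]{ALY}.

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $\mf{X}$ is quasi-paracompact. Then $u$ takes geometric coverings of $\mf{X}_k$ to de Jong covering spaces of $\mf{X}_\eta$.
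\end{thm}

As in op.\ cit., the field $K$ is arbitrary, and $\mf{X}$ need not be flat, separated, or quasi-compact. The theorem yields the specialization map $\pi_1^\dJ(\mf{X}_\eta)\to\pi_1^\proet(\mf{X}_k)$. We also recover the density of its image for $\eta$-normal $\mf{X}$ (Corollary~\ref{cor:main}).

The difficulty is that one neighborhood has to work for infinitely many sheets at once. The proof in \cite{ALY}, which is the only one we know of, starts from the fact that a geometric covering of a \emph{normal} scheme is a disjoint union of finite ones. After a reduction to the quasi-compact admissible case, it constructs an admissible blowup of $\mf{X}$ such that each irreducible component of the new special fiber maps to $\mf{X}_k$ through a normal scheme \cite[Proposition~3.12]{ALY}. This takes a theorem of Raynaud and Gruson and, since each blowup creates new components, an induction on codimension. The covering is then split over the tubes of the components, using generic fibers of non-adic formal schemes \cite[\S2 and Proposition~3.4]{ALY}.

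We keep from \cite{ALY} the idea of passing to a normalization, but we do not look for a formal model which dominates it. We use instead the locally ringed space
\[
  \wt{X}=\big(|X|,\ \cO_X^+/\sqrt{(\varpi)}\big)
\]
attached to $X=\mf{X}_\eta$. It maps to $\mf{X}_k$, and its local rings are already normal.

\begin{prop}[See Proposition~\ref{prop:factor}]
In the situation of Theorem~\ref{thm:intro}, let $x$ be a maximal point of $X$, and let $T$ be the normalization of the closure of its image in $\mf{X}_k$. Then $\wt{U}\to\mf{X}_k$ factors through $T$ for some overconvergent open neighborhood $U$ of $x$.
\end{prop}

Indeed, at each point of $\ov{\{x\}}$ there is exactly one germ of such a factorization, and these germs glue by quasi-compactness. Given a geometric covering $Y$, we then pull back the decomposition of $Y_T$ into finite coverings along $\wt{U}\to T$ (Proposition~\ref{prop:criterion}). The number of sheets plays no role, because $U$ is chosen before $Y$.

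\begin{example}[Tate curve]
Let $\mf{X}$ be the Weierstrass model of $X=\mb{G}_m^{\rm an}/q^{\mb{Z}}$, and let $x$ be the image of the Gauss point. The special fiber is a nodal cubic, and $T=\mb{P}^1_k$. For $U$ we can take the isomorphic image of a thin open annulus around the circle $|t|=1$. Locally on $U$ one of $t$, $t^{-1}$ is a section of $\cO^+$, so $t$ defines a map $\wt{U}\to\mb{P}^1_k$. It sends the two ends of the annulus to the two points above the node.
\end{example}

The tools we use are not new. Heuer \cite{Heuer} considers points of a $k$-scheme with values in $\cO^+/\mf{m}_K\cO^+$ on perfectoid spaces, and Gleason \cite[\S4.4]{Gleason} uses this construction to study specialization for v-sheaves. Lemma~\ref{lem:stalks} is the elementary part of the description of $\ov{\{x\}}$ by Riemann--Zariski spaces, familiar from Temkin's reduction of germs \cite{Temkin}. Lemma~\ref{lem:extension} adapts the classical argument which extends a section of a sheaf from a closed set to a neighborhood \cite[II, 3.3.1]{Godement}. Our contribution is to show that these suffice for Theorem~\ref{thm:intro}. No result of \cite{ALY} is used. That paper also proves a converse statement and a separate theorem on tame coverings, which we do not treat.

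\subsection*{Notation and Conventions}
\begin{itemize}
\item A \emph{non-archimedean field} is complete for a valuation of rank one. \emph{Rigid spaces} are adic spaces locally of finite type over $K$. For an affinoid algebra $R$ we write $\Spa(R)$ for $\Spa(R,R^\circ)$.
\item An open subset of a rigid space is \emph{overconvergent} if it contains all specializations of its points.
\item The generalizations of a point of a rigid space form a chain, which ends in a point of rank one \cite[Lemma~1.1.10]{Huber}. Points of rank one are called \emph{maximal}.
\item A space is \emph{quasi-paracompact} if it has a cover by quasi-compact opens, each of which meets only finitely many of the others.
\item For an $\cO_K$-algebra $A$ we put $A_K=A[1/\varpi]$, $A_k=A\otimes_{\cO_K}k$, and $\wt{A}=A/\sqrt{\varpi A}=(A_k)_{\rm red}$. The functor $A\mapsto\wt{A}$ commutes with filtered colimits. Likewise we put $\wt{\mf{X}}=(\mf{X}_k)_{\rm red}$.
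\end{itemize}

\section{Reductions of rigid spaces}

In this section we recall the facts which enter the definition of $u$, and prove two lemmas about the closure of a maximal point.

\subsection{Generic fibers of formal schemes}

We use the following standard facts about formal schemes locally of finite type over $\cO_K$. See \cite[\S1.9 and \S3.5]{Huber} and \cite[\S7.4]{Bosch} for the first two, and \cite[Tags~04DZ and~09ZS]{Stacks} for the third.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The functor $\mf{X}\mapsto\mf{X}_\eta$ sends $\Spf(A)$ to $\Spa(A_K)$, commutes with fiber products, and preserves \'etale maps and finite maps.
\item\label{F2} There is a map of locally ringed spaces $\spe_{\mf{X}}\colon(\mf{X}_\eta,\cO^+)\to\mf{X}$, natural in $\mf{X}$, and given on affines by $A\to A_K^\circ$. For $\mf{U}\subseteq\mf{X}$ open, $\spe_{\mf{X}}^{-1}(\mf{U})=\mf{U}_\eta$.
\item\label{F3} Base change from $\mf{X}$ to $\mf{X}_k$, or to $\wt{\mf{X}}$, is an equivalence on \'etale objects and on finite \'etale objects.
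\end{enumerate}
As $|\mf{X}|$ is locally Noetherian, \ref{F1} and \ref{F2} show that $\mf{X}_\eta$ is quasi-separated, and that it is quasi-paracompact if $\mf{X}$ is.

Recall also that maps from a locally ringed space $Z$ to $\Spec(B)$ correspond to ring maps $B\to\Gamma(Z,\cO_Z)$ \stacks{01I1}. Consequently, a fiber product of schemes is also a fiber product in the category of locally ringed spaces.

\subsection{The reduction}

\begin{definition}
The \emph{reduction} $\wt{X}$ of a rigid space $X$ is the topological space $|X|$ with the sheaf of $k$-algebras $\wt{\cO}=\cO_X^+/\sqrt{(\varpi)}$. Its stalk at $y$ is $\wt{\cO}_y=\cO_{X,y}^+/\sqrt{(\varpi)}$.
\end{definition}

\begin{lem}\label{lem:stalks}
Let $x$ be a maximal point of a rigid space $X$, and let $y\in\ov{\{x\}}$. Then $\wt{\cO}_y$ is a valuation ring, $\wt{\cO}_x$ is a field, and the natural map $\wt{\cO}_y\to\wt{\cO}_x$ is injective.
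\end{lem}

\begin{proof}
The ring $\cO^+_{X,y}$ is the preimage in $\cO_{X,y}$ of the valuation ring $k(y)^+\subseteq k(y)$. So $a\in\cO^+_{X,y}$ is divisible by $\varpi$ if and only if $|a(y)|\leqslant|\varpi(y)|$, and $\wt{\cO}_y=k(y)^+/\sqrt{(\varpi)}$. In a valuation ring the radical of a proper ideal is prime, so $\wt{\cO}_y$ is a valuation ring. In the rank one ring $k(x)^+$ the radical of $(\varpi)$ is the maximal ideal, so $\wt{\cO}_x$ is a field.

Let $a$ be a section of $\cO_X^+$ near $y$ which vanishes in $\wt{\cO}_x$. Then $|a^n(x)|<|\varpi(x)|$ for some $n$. The open set $\{|\varpi|\leqslant|a^n|\}$ does not contain $x$, so it does not contain $y$. Hence $a$ vanishes in $\wt{\cO}_y$.
\end{proof}

In particular, $X\mapsto\wt{X}$ is a functor to locally ringed spaces, and \ref{F2} gives natural maps
\[
  \spe_{\mf{X}}\colon\wt{\mf{X}_\eta}\to\wt{\mf{X}}\subseteq\mf{X}_k .
\]

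\subsection{Overconvergent neighborhoods}

\begin{lem}\label{lem:extension}
Let $X$ be a quasi-separated and quasi-paracompact rigid space, let $x$ be a maximal point, and let $\cF$ be a sheaf of sets on $X$. If $\cF_y$ has exactly one element for every $y\in\ov{\{x\}}$, then $\cF$ has a section over some overconvergent open neighborhood of $x$.
\end{lem}

\begin{proof}
We begin with two remarks on the closure of a quasi-compact open $Q\subseteq X$. First, $\ov{Q}$ is quasi-compact: $Q$ meets only finitely many members of a cover witnessing quasi-paracompactness, and these members cover $\ov{Q}$. Second, every point of $\ov{Q}$ is a specialization of a point of $Q$, by \stacks{0903} applied in an affinoid neighborhood of that point. Since the generalizations of a point form a chain, it follows that $\ov{Q}$ is stable under generalization and has the same maximal points as $Q$.

By the first remark, $C=\ov{\{x\}}$ is quasi-compact. Cover it by finitely many quasi-compact opens $U_i$ carrying sections $s_i\in\cF(U_i)$, and put $N=\bigcup U_i$. The set $D_{ij}\subseteq U_i\cap U_j$ where $s_i$ and $s_j$ have different germs is closed in the quasi-compact space $U_i\cap U_j$, and it misses $C$. Hence
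\[
  D=(\ov{N}\setminus N)\cup\bigcup_{i,j}D_{ij}
\]
is a quasi-compact subset of the open set $X\setminus C$. Choose a quasi-compact open $Q$ with $D\subseteq Q\subseteq X\setminus C$, and put
\[
  U=N\setminus\ov{Q}=\ov{N}\setminus\ov{Q}.
\]
The first expression shows that $U$ is open, and the second that it is stable under specialization. It contains $x$, because $x$ is maximal and not in $Q$. It meets no $D_{ij}$, so the $s_i$ glue over $U$.
\end{proof}

\section{The specialization map}

In this section we prove Theorem~\ref{thm:intro} and translate it into a statement about fundamental groups.

\subsection{Geometric coverings}

We need one property of geometric coverings, due to Bhatt and Scholze. We include a proof for completeness.

\begin{lem}[{cf.\ \cite[Lemma~7.4.10]{BS}}]\label{lem:normal}
Let $T$ be a normal integral scheme locally of finite type over $k$. Then each connected component $W$ of a geometric covering of $T$ is open, and finite \'etale over $T$.
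\end{lem}

\begin{proof}
The covering is normal and locally Noetherian, so $W$ is open and integral. It is separated over $T$ by the valuative criterion. The normalization $W'$ of $T$ in the function field $k(W)$ is finite over $T$, and the birational map $W\to W'$ is an open immersion by Zariski's main theorem. Each point of $W'$ is the center of a valuation ring of $k(W)$. This valuation ring has a center on $W$ by the valuative criterion, and the two centers agree because $W'\to T$ is separated. Thus $W=W'$.
\end{proof}

\subsection{A splitting criterion}

The next result transports a decomposition from the special fiber to the generic fiber.

\begin{prop}[Splitting criterion]\label{prop:criterion}
Let $\mf{X}$ be a formal scheme locally of finite type over $\cO_K$, let $T\to\mf{X}_k$ be finite, and let $U\subseteq\mf{X}_\eta$ be an open subset admitting a map $s\colon\wt{U}\to T$ of locally ringed spaces over $\mf{X}_k$. Let $Y\to\mf{X}_k$ be an \'etale map such that $Y_T=\coprod_j W_j$ with each $W_j$ finite over $T$. Then $u(Y)_U$ is a disjoint union of finite \'etale coverings of $U$.
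\end{prop}

\begin{proof}
Let $\mf{Y}\to\mf{X}$ be the \'etale lifting of $Y$, and put $V=u(Y)_U$. The maps $\spe_{\mf{Y}}\colon\wt{V}\to Y$ and $\wt{V}\to\wt{U}\to T$ agree over $\mf{X}_k$, so they define a map
\[
  \lambda\colon\wt{V}\to Y\times_{\mf{X}_k}T=\coprod_j W_j .
\]
Thus $V$ is the disjoint union of the open sets $V_j=\lambda^{-1}(W_j)$. It remains to see that each $V_j\to U$ is finite \'etale. This can be checked near a given point $y\in U$, so we may assume that $\mf{X}=\Spf(A)$ and $T=\Spec(B)$. As $A_k$ is Noetherian, $B$ is a finitely presented $A_k$-algebra.

The ring $\wt{\cO}_y$ is the filtered colimit of the rings $\wt{R^\circ}$ over the affinoid neighborhoods $\Spa(R)$ of $y$. After shrinking $U$, we may therefore assume that $U=\Spa(R)$ and that $s$ is induced by an $A_k$-algebra map $B\to\wt{R^\circ}$. In turn, $R^\circ$ is the filtered union of $A$-subalgebras $A'$ topologically of finite type with $A'_K=R$, namely the images of the maps $A\langle t_1,\ldots,t_n\rangle\to R$ given by large finite subsets of $R^\circ$. So $B\to\wt{R^\circ}$ factors through some $\wt{A'}$. In other words, $\mf{U}=\Spf(A')$ is a formal scheme over $\mf{X}$ with generic fiber $U$, and $s=\tau\circ\spe_{\mf{U}}$ for a map of $\mf{X}_k$-schemes $\tau\colon\wt{\mf{U}}\to T$.

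The \'etale formal $\mf{U}$-scheme $\mf{V}=\mf{Y}\times_{\mf{X}}\mf{U}$ has generic fiber $V$, and
\[
  \wt{\mf{V}}=Y\times_{\mf{X}_k}\wt{\mf{U}}=\coprod_j W_j\times_T\wt{\mf{U}} .
\]
By \ref{F3}, the corresponding summands $\mf{V}_j$ of $\mf{V}$ are finite \'etale over $\mf{U}$. Naturality of $\spe$ gives $\lambda=(\mathrm{id}_Y\times\tau)\circ\spe_{\mf{V}}$. Hence $V_j=\spe_{\mf{V}}^{-1}(\mf{V}_j)=(\mf{V}_j)_\eta$, which is finite \'etale over $U$ by \ref{F1}.
\end{proof}

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
Let $\mf{X}$ be a formal scheme which is locally of finite type over $\cO_K$ and quasi-paracompact. Then $\mf{X}_\eta$ is covered by overconvergent opens $U$ such that, for every geometric covering $Y\to\mf{X}_k$, the space $u(Y)_U$ is a disjoint union of finite \'etale coverings of $U$. In particular, $u(Y)$ is a de Jong covering space of $\mf{X}_\eta$.
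\end{thm}

Before the proof, we draw the consequence for fundamental groups. Suppose that $\mf{X}_\eta$ and $\mf{X}_k$ are connected. Let $L$ be an algebraically closed non-archimedean extension of $K$, and let $\xi\colon\Spf(\cO_L)\to\mf{X}$ be a map over $\cO_K$. It induces geometric points $\ov{x}$ of $\mf{X}_\eta$ and $\ov{y}$ of $\mf{X}_k$. By definition, $\pi_1^\dJ(\mf{X}_\eta,\ov{x})$ and $\pi_1^\proet(\mf{X}_k,\ov{y})$ are the automorphism groups of the fiber functors $F_{\ov{x}}$ on de Jong covering spaces and $F_{\ov{y}}$ on geometric coverings. In each group, the stabilizers of points of fibers form a basis of neighborhoods of the identity.

The functor $F_{\ov{y}}$ identifies geometric coverings with discrete sets carrying a continuous action of $\pi_1^\proet$ \cite[Theorem~7.2.5 and Lemma~7.4.1]{BS}. The group $\pi_1^\dJ$ acts transitively on the fiber of a connected de Jong covering space (\cite[Theorem~2.10]{dJ}; see \cite[Theorem~2]{ALYvar} for the formulation with adic spaces).

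\begin{cor}[{cf.\ \cite[Corollary~3.7]{ALY}}]\label{cor:main}
In this situation, $u$ induces a continuous homomorphism
\[
  \pi_1^\dJ(\mf{X}_\eta,\ov{x})\to\pi_1^\proet(\mf{X}_k,\ov{y}),
\]
compatible with the specialization map of \'etale fundamental groups. If $\mf{X}$ is $\eta$-normal (see Appendix~\ref{app}), then it has dense image.
\end{cor}

\begin{proof}
The pullback along $\xi$ of an \'etale formal $\mf{X}$-scheme is a disjoint union of copies of $\Spf(\cO_L)$, by \ref{F3} over $L$. Hence $F_{\ov{x}}\circ u\simeq F_{\ov{y}}$. By Theorem~\ref{thm:main}, an automorphism of $F_{\ov{x}}$ thus induces one of $F_{\ov{y}}$. This homomorphism is continuous, since the preimage of a stabilizer is a stabilizer. The same construction for finite coverings gives the map of \'etale fundamental groups.

Let $H$ be an open subgroup of $G=\pi_1^\proet(\mf{X}_k,\ov{y})$, so that $G/H=F_{\ov{y}}(Y)$ for a connected geometric covering $Y$. If $\mf{X}$ is $\eta$-normal, then $u(Y)$ is connected by Lemma~\ref{lem:connected}, and so $\pi_1^\dJ(\mf{X}_\eta,\ov{x})$ acts transitively on $G/H$. The image therefore meets every coset of every open subgroup of $G$, and is dense.
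\end{proof}

\subsection{The proof}

It remains to produce the maps $s$ required by the splitting criterion. Recall that the normalization of an integral scheme locally of finite type over a field is a finite map \stacks{0335}.

\begin{prop}\label{prop:factor}
Let $\mf{X}$ be as in Theorem~\ref{thm:main}, and let $x$ be a maximal point of $\mf{X}_\eta$. Let $T$ be the normalization of the integral closed subscheme of $\mf{X}_k$ with generic point $\spe_{\mf{X}}(x)$. Then there are an overconvergent open neighborhood $U$ of $x$ and a map $\wt{U}\to T$ over $\mf{X}_k$.
\end{prop}

\begin{proof}
Maps of locally ringed spaces glue, so $\cF(U)=\Hom_{\mf{X}_k}(\wt{U},T)$ defines a sheaf on $\mf{X}_\eta$. By Lemma~\ref{lem:extension}, it suffices to show that $\cF_y$ has exactly one element for each $y\in\ov{\{x\}}$.

Let $\Spf(A)\subseteq\mf{X}$ be an affine open containing $\spe_{\mf{X}}(y)$. It also contains $\spe_{\mf{X}}(x)$, which corresponds to a prime $\mf{p}\subseteq A_k$. Its preimage in $T$ is $\Spec(B)$, where $B$ is the normalization of $A_k/\mf{p}$. As $B$ is a finitely presented $A_k$-algebra, we have
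\[
  \cF_y=\varinjlim_{U\ni y}\Hom_{A_k}\big(B,\wt{\cO}(U)\big)=\Hom_{A_k}\big(B,\wt{\cO}_y\big).
\]
Now apply Lemma~\ref{lem:stalks}. Since $\wt{\cO}_x$ is a field and $\spe_{\mf{X}}$ is a map of locally ringed spaces, the kernel of $A_k\to\wt{\cO}_x$ is $\mf{p}$. Since $\wt{\cO}_y\to\wt{\cO}_x$ is injective, the kernel of $A_k\to\wt{\cO}_y$ is $\mf{p}$ as well. So $A_k/\mf{p}$ is a subring of the normal domain $\wt{\cO}_y$, and this inclusion extends in exactly one way to the normalization $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each maximal point $x$, take $T$ and $U$ as in Proposition~\ref{prop:factor}. These overconvergent opens cover $\mf{X}_\eta$, since every point is a specialization of a maximal one. If $Y$ is a geometric covering of $\mf{X}_k$, then $Y_T$ is a geometric covering of $T$, and hence a disjoint union of finite \'etale coverings by Lemma~\ref{lem:normal}. By Proposition~\ref{prop:criterion}, the same holds for $u(Y)_U\to U$.
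\end{proof}

\appendix

\section{Connectedness of generic fibers}\label{app}

This appendix is needed only for the density statement in Corollary~\ref{cor:main}. Following \cite[Appendix~A]{ALY}, we call $\mf{X}$ \emph{$\eta$-normal} if, for each affine open $\Spf(A)$, the ring $A$ has no $\varpi$-torsion and is integrally closed in $A_K$. In op.\ cit.\ the lemma below is deduced from a version of Serre's criterion. We use instead the standard approximation argument showing that integral closedness survives completion (cf.\ \cite[\S5.1]{Bhatt}), which we need only for idempotents.

\begin{lem}\label{lem:connected}
Let $\mf{X}$ be an $\eta$-normal formal scheme locally of finite type over $\cO_K$, and let $\mf{Y}\to\mf{X}$ be \'etale with $\mf{Y}$ connected. Then $\mf{Y}_\eta$ is connected.
\end{lem}

\begin{proof}
\'Etale algebras lift along surjections of rings \stacks{04D1}. So by \ref{F3}, $\mf{Y}$ has a basis of opens $\Spf(\widehat{B})$, where $\Spf(A)\subseteq\mf{X}$ is an affine open, $B$ is an \'etale $A$-algebra, and $\widehat{B}$ is its $\varpi$-adic completion. The rings $B$ and $\widehat{B}$ have no $\varpi$-torsion, and $B_K/B\simeq\widehat{B}_K/\widehat{B}$. Moreover, $B$ is integrally closed in $B_K$, because integral closure commutes with \'etale base change \stacks{03GE}.

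Let $e\in\widehat{B}_K$ be an idempotent. As $B_K$ has dense image in $\widehat{B}_K$, there is a $b\in B_K$ such that $b-e$ and $b^2-b$ lie in the open subring $\widehat{B}$. Then $b^2-b\in B$, so $b\in B$, and so $e\in\widehat{B}$. Thus an idempotent function on $\mf{Y}_\eta$ comes, locally and uniquely, from an idempotent on $\mf{Y}$. It therefore does so globally, and equals $0$ or $1$.
\end{proof}

\end{document}
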